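\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar u}

\begin{document}
\title{How the frozen core thaws in Kauffman networks with threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many nodes stay frozen in quenched random threshold networks with $K=2$ inputs, in the thermodynamic limit and for every proportion $p$ of excitatory links. The frozen core contains almost all nodes for $p\le(4-\sqrt{13})/6$ and for $p\ge1/2$. It is absent in between, although the Hamming distance changes continuously. At distance $\eps$ from either boundary, the core thaws only after a doubly exponential time $T$, with $\ln\ln T\sim\eps^{-1/4}$ at the first boundary and $\ln\ln T\sim\eps^{-1/2}$ at the second. We obtain both scaling functions exactly, in terms of lemniscatic sines. All results are proved.
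\end{abstract}
\maketitle

Random Boolean networks were proposed by Kauffman as generic models of gene regulation \cite{kauffman}. Their passage from order to chaos is usually described by one of two order parameters. The first is the Hamming distance between two runs of the same network \cite{dp}. The second is the size of the \emph{frozen core}, the set of nodes that eventually stop changing \cite{flyvbjerg}. In Kauffman's original ensemble, both vary continuously through the critical point.

We study a network of $N$ nodes with states $\sigma_i=\pm1$. Each node has two inputs, drawn uniformly and independently. A link is excitatory ($c_{ij}=1$) with probability $p$ and inhibitory ($c_{ij}=-1$) otherwise. The links are fixed in time, and the parallel update is
\begin{equation}
\sigma_i(t+1)={\rm sign}\Big(\sum_j c_{ij}\sigma_j(t)\Big),\qquad {\rm sign}(0)=1 .
\end{equation}
A node is therefore switched off exactly when both of its \emph{signals} $c_{ij}\sigma_j$ are negative. The initial states are independent fair coins. We abbreviate $r=1-2p$.

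Greil and Drossel \cite{gd} found three transitions in this model, using mean-field calculations and simulations. Perturbations spread for $p_{cn}<p<1/2$, with the numerical value $p_{cn}=0.0657$, and the proportion of active nodes oscillates with period two for $p<p_{cb}=(3-\sqrt7)/4$. Later work treated other thresholds and connectivities \cite{szejka,zanudo}, derived equations for the quenched dynamics \cite{mozeika}, and counted fixed points in related models \cite{marcus}. To our knowledge, the fate of the frozen core between $p_{cn}$ and $1/2$ has remained open. The usual construction of the core starts from constant update functions, and this model has none. For critical networks of this kind, Paul, Kaufman and Drossel explained phenomenologically how a core can sustain itself \cite{paul}.

Our aim is to solve this problem and to find the critical behavior at $p_{cn}$ and at $1/2$. We consider
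\begin{equation}
\phi_T=\lim_{\substack{t\to\infty\\ t\ \rm even}}\ \lim_{N\to\infty}\frac1N\,\#\{i:\ \sigma_i(t)=\sigma_i(t+2)=\dots=\sigma_i(t+2T-2)\},
\label{phi}
\end{equation}
where the inner limit is in probability. Observing every second step treats constant and blinking nodes alike. We will show that $\phi_\infty=\lim_T\phi_T$ jumps between 1 and 0 at both points, Eqs.~(\ref{ordered}) and (\ref{power}). We will then show that the two jumps obey different scaling laws, Eqs.~(\ref{resI}) and (\ref{resII}). Throughout, $C$ and $\kappa$ denote positive constants whose values may change.

Let us first reduce Eq.~(\ref{phi}) to a problem on a tree, following \cite{dw,df}. Up to any fixed depth, the ancestors of a node form a binary tree with probability $1-O(1/N)$, and the same estimate holds for two such trees being disjoint. By Chebyshev's inequality, the proportion in Eq.~(\ref{phi}) converges to the corresponding probability on the tree.

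Let $V_t$ be the probability that the signal leaving the root is negative at time $t$, conditional on the signs of all links. Then $V_0=1/2$, and in distribution
\begin{equation}
V_{t+1}=\begin{cases}V_tV_t'&\text{with probability }p,\\ 1-V_tV_t'&\text{with probability }1-p,\end{cases}
\label{rde}
\end{equation}
where a prime denotes an independent copy. The signal at time $t$ depends only on the initial states at depth $t$. Signals at different times are thus conditionally independent, and the inner limit in Eq.~(\ref{phi}) equals
\begin{equation}
\E\Big[\prod_{j=0}^{T-1}V_{t+2j}+\prod_{j=0}^{T-1}(1-V_{t+2j})\Big].
\label{prod}
\end{equation}

The moments $u_t=\E V_t$ and $d_t=\E V_t(1-V_t)\le u_t$ obey
\begin{equation}
u_{t+1}=1-p-ru_t^2,\qquad d_{t+1}=d_t(2u_t-d_t).
\label{moments}
\end{equation}
Here $u_t$ is the quantity $\pi_1$ of \cite{gd}, and $2d_t$ is the Hamming distance between two independent runs. The first map is monotone on $[0,1]$, so $u_t$ has limits $\ub_0$ and $\ub_1$ along even and odd times. The parity index $a\in\{0,1\}$ will always be read modulo 2. We set $\lambda=4\ub_0\ub_1$.

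For $p\ge p_{cb}$ the map has no 2-cycle, and the common limit exceeds $1/2$ exactly when $p<1/2$. For $p<p_{cb}$ the fixed point is repelling and larger than $u_0$, so $\ub_0<\ub_1$. The numbers $r\ub_a$ are then the roots of $\xi^2-\xi+p(3-2p)$. With $m=2/r$, this gives $2\ub_0+2\ub_1=m$ and $\lambda=m^2-m-2$. Hence
\begin{equation}
\lambda>1\iff p_{cn}<p<\tfrac12,\qquad p_{cn}=\frac{4-\sqrt{13}}6 ,
\label{pcn}
\end{equation}
which is the closed form of the value found in \cite{gd}. At $p_{cn}$ we have $m=\mu$, $2\ub_0=k$ and $2\ub_1=1/k$, where
\begin{equation}
\mu=\frac{1+\sqrt{13}}2,\qquad k=\frac{\mu-\sqrt{\mu^2-4}}2\approx0.5807 .
\end{equation}

Let us next show that $V_t$ itself converges. For later use, we allow independent initial values $V_0$ with any common law that has mean $1/2$ or $\ub_0$ and, if $\lambda>1$, has $d_0>0$.

The two-step map for $d_{2t}$ tends to $g=g_1\circ g_0$, with $g_a(d)=\ub_a^2-\max(\ub_a-d,0)^2$. This map is nondecreasing and concave, and $g'(0)=\lambda$. It has no positive fixed point if $\lambda\le1$, and exactly one otherwise. We have $\limsup d_{2t}\le g(\limsup d_{2t})$, and the reverse inequality for the lower limit. If $\lambda>1$, the lower limit is positive, because all $d_t$ are positive and small values grow at late times. It follows that $d_t$ has limits $\bar d_a$ that do not depend on the initial law. They vanish if $\lambda\le1$. Otherwise they are positive and satisfy
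\begin{equation}
(2\ub_0-\bar d_0)(2\ub_1-\bar d_1)=1 .
\label{dbar}
\end{equation}

We now use the standard second-moment argument for recursions on trees \cite{ab}. For even $n$, let $M_n$ be the value at the root when all values at depth $n$ are set to $\ub_0$. The root is an affine function of each of these values, so $M_n$ is a bounded martingale. Call its limit $V^0$. For even $t\to\infty$, the expectation of $V_t$ given the signs in the top $n$ levels tends to $M_n$. Moreover, $\E V_t^2$ and $\E M_n^2$ both tend to $\ub_0-\bar d_0$. Therefore
\[
\lim_{t\to\infty}\E(V_t-M_n)^2=\E(V^0)^2-\E M_n^2 ,
\]
and $V_t\to V^0$ in $L^2$ along even times. Along odd times there is a limit $V^1$, and Eq.~(\ref{rde}) maps the law of $V^a$ to that of $V^{a+1}$. Equation~(\ref{prod}) now yields
\begin{equation}
\phi_T=\E\big[(V^0)^T+(1-V^0)^T\big].
\label{phiV}
\end{equation}
If $\lambda\le1$, then $\bar d_0=0$ forces $V^0\in\{0,1\}$. We conclude that
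\begin{equation}
\phi_T=1\ \text{ for all }T\qquad\text{if }p\le p_{cn}\text{ or }p\ge1/2 .
\label{ordered}
\end{equation}

We turn to the interval $p_{cn}<p<1/2$. Consider the equations
\begin{equation}
h_{a+1}=p(h_a^2-q_a)+(1-p)(1-l_a^2),\qquad
l_{a+1}=p\,l_a^2+(1-p)(1-h_a^2+q_a).
\label{alg}
\end{equation}
For $q_a=0$ they are of the type used in \cite{flyvbjerg,marcus}, and they are solved by $h_a=\Prob(V^a>0)$ and $l_a=\Prob(V^a=1)$. The terms $q_a$ will be needed later. In the variables $z_a=h_a-l_a$ and $S_a=h_a+l_a$, the equations read
\begin{equation}
z_{a+1}=z_aS_a-q_a,\qquad S_{a+1}=1+r-r\big[\tfrac12(S_a^2+z_a^2)-q_a\big].
\label{algz}
\end{equation}

Suppose that $q_a=0$ and $z_0>0$, and write $S=S_0$. Then $S_1=1/S$ and $z_1=Sz_0$, while
\[
z_0^2=m+2-m/S-S^2,\qquad z_1^2=m+2-mS-S^{-2}.
\]
Eliminating $z_0$ and $z_1$ gives $(1-S^2)\,[\,m+3-(S+1/S)^2\,]=0$. If $S=1$, then $z_0=1$. Otherwise $z_0^2=(\sqrt{m+3}-m)/S$, which is not positive for $m\ge\mu$. We have shown:
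\begin{equation}
\text{for }p_{cn}\le p<\tfrac12,\text{ every solution with }q_0=q_1=0\text{ and }z_0>0\text{ has }z_0=z_1=1 .
\label{corner}
\end{equation}
For $p_{cn}<p<1/2$, the probability $z_0=\Prob(0<V^0<1)$ is positive because $\bar d_0>0$. So neither $V^0$ nor $V^1$ has an atom at 0 or 1, and $\phi_\infty=0$. There is no frozen core.

The decay of $\phi_T$ is algebraic. To see this, put $X_t=-\ln V_t$ and $Y_t=-\ln(1-V_t)$, and let $f_t=\E e^{\theta X_t}-1$ and $g_t=\E e^{\theta Y_t}-1$. Since the limit laws have no atom at 1, there is an $x$ with $\Prob(Y_t>x)\le r/16$ for all $t$. Choose $\theta\in(0,1]$ so small that $e^{\theta x}-1\le r^2/4$ and $f_0,g_0\le r/2$. From $-\ln(1-V_tV_t')\le\min(Y_t,Y_t')$ we obtain
\[
\E(V_tV_t')^{-\theta}-1=2f_t+f_t^2,\qquad \E(1-V_tV_t')^{-\theta}-1\le r^2/4+rg_t/16 .
\]
Equation~(\ref{rde}) therefore preserves the bounds $f_t\le r/2$ and $g_t\le2r$. By Fatou's lemma, $V^0$ and $1-V^0$ have finite moments of order $-\theta$. The inequality $(1-w)^T\le(Tw)^{-\theta}$ then bounds $\phi_T$ from above.

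For a lower bound, choose $w<1$ with $\Prob(V^a\le w)\ge\kappa$ for both $a$. Then $\Prob(V^{a+1}\le w^{n+1})\ge p\kappa\,\Prob(V^a\le w^n)$, so $\Prob(V^0\le1/T)$ is at least a power of $T$. Thus, with positive exponents depending on $p$,
\begin{equation}
\kappa\,T^{-\theta'}\le\phi_T\le C\,T^{-\theta}\qquad\text{if }p_{cn}<p<1/2 .
\label{power}
\end{equation}

Let us now examine how the core is lost as $p$ crosses the two critical points. We treat two cases together, each with an amplitude scale $\nu$ and an inverse length $\eta$:
\begin{align*}
\text{case I:}&\quad p=\tfrac12-\eps, && \nu=1, && \eta=\eps^{1/2};\\
\text{case II:}&\quad p=p_{cn}+\eps, && \nu=\eps^{1/2}, && \eta=\eps^{1/4}.
\end{align*}
In both cases $\lambda-1$ is of order $\eps$, and by Eq.~(\ref{dbar}) so are the $\bar d_a$. The Hamming distance thus grows linearly at both transitions and does not distinguish them.

To resolve values of $V_t$ extremely close to 0 and 1, we define for $x\ge0$
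\[
h_t(x)=\Prob(X_t\le x),\qquad l_t(x)=\Prob(Y_t>x).
\]
For $x\ge\ln2$, their difference is $U_t(x)=\Prob(e^{-x}\le V_t\le1-e^{-x})$. Let $U(x)$ be the same probability for $V^0$. Equation~(\ref{phiV}) gives, for $T\ge4$,
\begin{equation}
(1-2e^{-\sqrt T})\,U(\tfrac12\ln T)\le1-\phi_T\le U(2\ln T)+1/T .
\label{phiU}
\end{equation}
It therefore suffices to find $U$ as a function of $y=\ln x$, up to bounded shifts of $y$.

Let $\hat h_t$ and $\hat l_t$ be the functions $h$ and $l$ of the product $V_tV_t'$. Then
\begin{gather}
h_{t+1}=p\hat h_t+(1-p)(1-\hat l_t),\qquad l_{t+1}=p\hat l_t+(1-p)(1-\hat h_t),\label{rec}\\
\hat h_t=h_t*h_t,\qquad \Prob(e^{-Y_t}+e^{-Y_t'}<e^{-x})\le\hat l_t(x)\le l_t(x)^2 ,\label{hat}
\end{gather}
where $h_t*h_t$ is the distribution function of $X_t+X_t'$. If a distribution function $G$ has density $\rho(y)$ with respect to $y=\ln x$, then
\begin{equation}
G(x)^2-(G*G)(x)=\iint_\Omega\rho(y-s)\,\rho(y-s')\,ds\,ds',\qquad
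\Omega=\{s,s'>0:\ e^{-s}+e^{-s'}>1\}.
\label{sink}
\end{equation}
Indeed, both sides are the probability that two samples are at most $x$ while their sum exceeds $x$. An additional atom at $x=0$ contributes nothing. The area of $\Omega$ is $\zeta=\pi^2/6$.

The combination of a sum and an approximate minimum in Eq.~(\ref{hat}) is close to Pemantle's min-plus tree. We take the constant $\zeta$ and the method of monotone comparison from the solution of that model at its critical point by Auffinger and Cable \cite{ac}. Related critical and near-critical recursions are analyzed in \cite{cdds,cds,morfe,ding}. Here we need the stationary law of a coupled system with two tails and period two, and we use no theorem from those papers.

Our comparison functions are built from solutions of Eq.~(\ref{alg}) in which $q_a$ takes the place of the integral (\ref{sink}). We claim the following. For every small $\delta>0$ there is a $z_*>0$ such that, for small $\eps$, Eq.~(\ref{alg}) has a smooth family of solutions $H_a(z),L_a(z),q_a(z)$, $0\le z\le z_*$, with $H_0-L_0=z$ and $H_a(0)=L_a(0)=\ub_a$. Moreover, for $z>0$,
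\begin{equation}
\frac2{\gamma_a}\frac{dH_a}{dz},\qquad-\frac2{\gamma_a}\frac{dL_a}{dz},\qquad\frac{4q_a(z)}{\zeta\gamma_a^2v(z)^2}\qquad\text{all lie in }[1-\delta,1+\delta].
\label{curve}
\end{equation}
Here $\gamma_0=1$, and
\begin{align}
\text{I:}&\quad\gamma_1=1,\qquad v(z)^2=\frac{4\eps}\zeta\,z(1-z^2),\qquad z_*=1-\delta;\label{vI}\\
\text{II:}&\quad\gamma_1=k,\qquad v(z)^2=\frac{4k}{\zeta(1+k^3)}\,z\big(\sqrt{13}\,\mu^2\eps+2\mu kz^2\big).\label{vII}
\end{align}

In case I we look for a solution that does not depend on $a$. Equation~(\ref{algz}) becomes
\[
q=z(S-1),\qquad(S-1)(1-rz)=r\big[1-\tfrac12(S^2+z^2)\big].
\]
The implicit function theorem at $r=0$ gives a smooth solution $S=1+r(1-z^2)/2+O(r^2)$ on $0\le z\le1$, with $\partial_zS=O(r)$ and $S=2\ub_0$ at $z=0$. Since $r=2\eps$, this proves the claim.

In case II we set $q_0=q$, $q_1=k^2q$ and $S_a=2\ub_a+s_a$. The second equation in (\ref{algz}) becomes
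\[
s_{a+1}=-r\big[2\ub_as_a+\tfrac12(z_a^2+s_a^2)-q_a\big].
\]
We solve the four equations for $(z_1,q,s_0,s_1)$ in terms of $(z,p)$. At $z=0$ all unknowns vanish. The Jacobian there is block triangular, with block determinants $\pm(2\ub_1+k^2)$ and $\pm(1-r^2\lambda)$, which are nonzero at $p_{cn}$. A smooth solution therefore exists near $(0,p_{cn})$. Eliminating $z_1$ gives
\begin{equation}
(S_1+k^2)\,q=z\,(S_0S_1-1).
\label{elim}
\end{equation}
At $p=p_{cn}$ we find successively $q=O(z^2)$, $s_a=O(z^2)$, $q=O(z^3)$ and $z_1=kz+O(z^3)$. Up to terms $O(z^3)$, it follows that
\[
s_0=\frac{r(r/k-k^2)}{2(1-r^2)}\,z^2,\qquad s_1=\frac{r(rk^3-1)}{2(1-r^2)}\,z^2,\qquad S_0S_1-1=\frac{s_0}k+ks_1=2\mu kz^2 .
\]
The last step uses $k^3+k^{-3}=\mu^3-3\mu$ and $r=2/\mu$. At $z=0$ we have $S_0S_1=\lambda$, and $d\lambda/dp=(2m-1)m^2$ equals $\sqrt{13}\,\mu^2$ at $p_{cn}$. Equation~(\ref{elim}) thus yields
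\[
q=\frac{kz}{1+k^3}\big[\sqrt{13}\,\mu^2\eps+2\mu kz^2+O(\eps^2+\eps z+z^3)\big].
\]
The relative error is $O(\eps+z)$. The same is true of the approximations $dH_a/dz\approx-dL_a/dz\approx\gamma_a/2$. The claim follows by taking $z_*$ small.

Equations~(\ref{sink}) and (\ref{curve}) suggest that $U$ follows $dz/dy=v(z)$. We prove this by two inductions on $t$, always with $a=t$ modulo 2. From here on, constants may depend on $\delta$ and on the numbers $Z_{\rm in},Z_{\rm out}$ introduced below, but not on $\eps$, $t$ or $x$.

We begin with the lower bound, for which we start the recursion from $V_0\equiv\ub_0$. Then $u_t=\ub_a$, and the monotonicity of Eq.~(\ref{moments}) gives $d_t\ge\bar d_a\ge\kappa\eps$. Also $U_t(x)\ge d_t-e^{-x}$. The quantities $\hat h_t-\ub_a^2$ and $\ub_a^2-\hat l_t$ are each at least $-e^{-x}$, and their sum is $U_{t+1}$. By Eq.~(\ref{rec}), both $h_{t+1}-\ub_{a+1}$ and $\ub_{a+1}-l_{t+1}$ are at least $pU_{t+1}-e^{-x}$. Together with $h_0=1$ and $l_0=0$ for large $x$, this shows that
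\begin{equation}
h_t(x)-\ub_a\ge\kappa\eps,\qquad\ub_a-l_t(x)\ge\kappa\eps\qquad\text{for }x\ge1/\eps\text{ and all }t.
\label{bdlow}
\end{equation}

Let $z^-(y)$ be a small constant multiple of $\eps$ for $y\le4\ln(1/\eps)$. Thereafter let it solve $dz^-/dy=(1-3\delta)v(z^-)$ until it reaches $z_*$, where it stays. We claim that
\begin{equation}
h_t(x)\ge H_a(z^-(\ln x)),\qquad l_t(x)\le L_a(z^-(\ln x))\qquad\text{for }x\ge1/\eps .
\label{low}
\end{equation}
This is clear at $t=0$, and for $x\le\eps^{-4}$ it follows at all times from Eq.~(\ref{bdlow}).

Assume Eq.~(\ref{low}) at time $t$, and let $x>\eps^{-4}$. Define $G$ as $H_a(z^-(\ln x))$ for $x\ge1/\eps$ and as zero below. Then $\hat h_t\ge G*G$. For $s>0$ we have
\[
v(z^-(y-s))\le(1+C\eta s)\,v(z^-(y)).
\]
In case II this holds because $v$ is increasing. In case I it holds because $1-z^2\ge\delta$ and $dz^-/dy\le C\eta$. The region $\Omega$ has exponentially thin tails, so by Eq.~(\ref{curve}) the integral (\ref{sink}) is at most $(1-2\delta)^2(1+o(1))\,\zeta\gamma_a^2v^2/4$.

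The atom of $G$ at $1/\eps$ adds at most twice the mass of $(x-1/\eps,x]$, which is $O(\eps^3)$. This is negligible since $v^2\ge\kappa\eps^2$. Hence $\hat h_t\ge H_a^2-q_a$, and Eq.~(\ref{hat}) gives $\hat l_t\le L_a^2$. Comparing Eq.~(\ref{rec}) with Eq.~(\ref{alg}) proves Eq.~(\ref{low}) at time $t+1$.

For the upper bound we choose another initial law with mean $\ub_0$. We let $V_0=\ub_0$ with a positive probability of at most $\eps$, small enough that $d_0\le\bar d_0$, and let $V_0\in\{0,1\}$ otherwise. Now $d_t\le\bar d_a\le C\eps$. Since
\[
h_t(x)-\ub_a\le\E[1-V_t;\,V_t\ge e^{-x}]\le e^xd_t ,
\]
and likewise for $\ub_a-l_t(x)$, we obtain
\begin{equation}
h_t(x)-\ub_a\le C\eps^{3/4},\qquad\ub_a-l_t(x)\le C\eps^{3/4}\qquad\text{for }x\le x_0=\tfrac14\ln(1/\eps).
\label{bdup}
\end{equation}

Fix $Z_{\rm out}>0$, with $Z_{\rm out}\le z_*$ in case I, and a much smaller $Z_{\rm in}>0$. Let $z^+(y)=\nu Z_{\rm in}$ for $y\le0$. Thereafter let it solve $dz^+/dy=(1+3\delta)v(z^+)$ until it reaches $\nu Z_{\rm out}$ at $y=\ln x_1$. Along the way $v$ is of order $\nu\eta$, so $\ln x_1$ is of order $1/\eta$. For $x\le x_1$ we set
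\[
G_a(x)=H_a(z^+(\ln x)),\qquad F_a(x)=L_a(z^+(\ln x)).
\]
Because $\hat l_t(x)$ also depends on values beyond $x$, these functions must be continued without a jump. For $x=x_1+\xi/\eps$ with $\xi>0$ we set
\[
G_a(x)=\min\{1,\,G_a(x_1)+w_a\xi\},\qquad F_a(x)=\max\{0,\,F_a(x_1)-w_a\xi\}.
\]
Here $w_0=1$ and $w_1=2\ub_0-pB_0$, and $B_a=\ub_a-F_a(x_1)$ is of order $\nu$. Since $\lambda-1=o(\nu)$, we have
\begin{equation}
(2\ub_a-pB_a)\,w_a\le w_{a+1}\qquad\text{for both }a.
\label{slopes}
\end{equation}
We claim that
\begin{equation}
h_t(x)\le G_a(x),\qquad l_t(x)\ge F_a(x)\qquad\text{for all }x\ge0 .
\label{up}
\end{equation}
Since $\eps^{3/4}=o(\nu)$, this holds at $t=0$, and by Eq.~(\ref{bdup}) it holds at all times for $x\le x_0$.

Assume Eq.~(\ref{up}) at time $t$, and let $x\ge x_0$. The variable $Y_t$ stochastically dominates a variable with tail function $F_a$. On $(x,\infty)$, that variable has a density of at most $C(\nu\eta/x_0+\eps)=o(\nu\eta)$. For two copies exceeding $x$, the event in Eq.~(\ref{hat}) fails only if their excesses over $x$ lie in the closure of $\Omega$. As $\Omega$ has finite area,
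\begin{equation}
\hat l_t(x)\ge F_a(x)^2-o(\nu^2\eta^2).
\label{loss}
\end{equation}

If $x\le x_1$, we apply Eq.~(\ref{sink}) to $G_a$. We have $y\ge\ln x_0\to\infty$, and $v(z^+(y-s))/v(z^+(y))\to1$ uniformly for bounded $s$. The integral is therefore at least $(1-\delta)^2(1+3\delta)^2(1-o(1))\,\zeta\gamma_a^2v^2/4$. By Eq.~(\ref{curve}),
\begin{equation}
\hat h_t(x)\le(G_a*G_a)(x)\le G_a(x)^2-q_a-\kappa\nu^2\eta^2 .
\label{gain}
\end{equation}
Inserting Eqs.~(\ref{loss}) and (\ref{gain}) into Eq.~(\ref{rec}) proves Eq.~(\ref{up}) at time $t+1$ for these $x$, with a margin of order $\nu^2\eta^2$.

If $x>x_1$, we may assume $\xi\le C$, since the bounds are trivial for larger $\xi$. Two samples from $G_a$ can have their sum in $(x_1,x]$ in two ways. Either one lies in $(x_1,x]$ and the other is at most $C/\eps$, or both are at most $x_1$. In the second case the larger sample exceeds $x_1/2$, where the density is $O(1/x_1)$, and it is confined to an interval of length $C/\eps$. Thus
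\begin{align*}
(G_a*G_a)(x)&\le(G_a*G_a)(x_1)+2G_a(C/\eps)\,w_a\xi+O\big(1/(\eps x_1)\big),\\
F_a(x)^2&\ge F_a(x_1)^2-2(\ub_a-B_a)\,w_a\xi .
\end{align*}
Since $\eta\ln(1/\eps)\to0$, we have $z^+(\ln(C/\eps))=\nu Z_{\rm in}(1+o(1))$. So $G_a(C/\eps)\le\ub_a+pB_a/2$ once $Z_{\rm in}/Z_{\rm out}$ is small.

Both weights in Eq.~(\ref{rec}) are at least $p$. The bounds on $h_{t+1}$ and $l_{t+1}$ are therefore worse than those at $x_1$ by at most $(2\ub_a-pB_a)w_a\xi$, apart from errors $o(\nu^2\eta^2)$. The margin at $x_1$ absorbs these errors, and Eq.~(\ref{slopes}) completes the induction.

Both initial laws lead to the same limits $V^a$. Letting $t\to\infty$, and using the continuity of $z^+$, we arrive at
\begin{equation}
z^-(\ln x)\le U(x)\le z^+(\ln x)\qquad\text{for }1/\eps\le x<x_1 ,
\label{sandwich}
\end{equation}
where the lower bound also holds for $x\ge x_1$.

We now rescale by $z=\nu Z$ and $\tau=\eta y$. The equation $dz/dy=v(z)$ then no longer contains $\eps$. Since $1/v$ is integrable at 0, it has a unique solution $Z(\tau)$ with $Z(0)=0$ that leaves 0 immediately. In the rescaled variables, the initial value and the delay of $z^-$ both vanish as $\eps\to0$. We let first $\eps\to0$ and then $\delta,Z_{\rm in}\to0$. Equations~(\ref{sandwich}) and (\ref{phiU}) give $(1-\phi_T)/\nu\to Z(\tau)$ when $\eta\ln\ln T\to\tau>0$. This holds until $Z$ reaches 1 in case I, or diverges in case II.

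The solutions are found by taking $Z$ proportional to a square. Let ${\rm sl}$ and ${\rm slh}$ be the lemniscatic sine and its hyperbolic counterpart, which are the inverse functions of $\int_0^w(1\mp s^4)^{-1/2}ds$. The first reaches 1 at $\varpi/2$ and the second diverges at $\varpi/\sqrt2$, where $\varpi\approx2.622$ is the lemniscate constant. In case I we obtain, for $p=\frac12-\eps$ and $\eps^{1/2}\ln\ln T\to\tau>0$,
\begin{equation}
1-\phi_T\longrightarrow
\begin{cases}{\rm sl}^2(\sqrt6\,\tau/\pi),&\tau<\tau_{\rm I},\\ 1,&\tau\ge\tau_{\rm I},\end{cases}
\qquad\tau_{\rm I}=\frac{\pi\varpi}{2\sqrt6}\approx1.681 .
\label{resI}
\end{equation}
The second line follows from the first because $\phi_T$ is nonincreasing in $T$.

In case II the solution is $Z=A\,{\rm slh}^2(\omega\tau)$, with
\begin{equation}
A=\Big(\frac{\sqrt{13}\,\mu}{2k}\Big)^{1/2}\approx2.674,\qquad
\omega=\Big(\frac{2\mu k^2A}{\zeta(1+k^3)}\Big)^{1/2}\approx1.453 .
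\end{equation}
It diverges at $\tau_{\rm II}=\varpi/(\sqrt2\,\omega)$, and it remains to see what happens afterwards. Given $\tau>\tau_{\rm II}$, choose $\delta$ with $\tau_{\rm II}/(1-3\delta)<\tau$. Then $z^-$ reaches $z_*$ at some $y_*$ with $\limsup\eta y_*<\tau$.

Let $R$ be the map of $(h_0,l_0,h_1,l_1)\in[0,1]^4$ defined by the right-hand sides of Eq.~(\ref{alg}) with $q_a=0$. It preserves the order in which larger $h$ and smaller $l$ count as larger. The limit laws satisfy $\hat h(2x)\ge h(x)^2$ and $\hat l(2x)\le l(x)^2$. By Eq.~(\ref{low}), their four values at $2^ne^{y_*}$ therefore dominate $R^n(P)$, where $P=(H_a(z_*),L_a(z_*))_a$.

At $p=p_{cn}$ we have $R(P)\ge P$, because $q_a\ge0$. The iterates increase to a fixed point with $z_0>0$, and by Eq.~(\ref{corner}) this fixed point has $z_0=1$. A fixed number $n$ of iterations thus brings $z_0$ as close to 1 as we wish, and by continuity the same is true for small $\eps$. The shift $n\ln2$ of $y$ is negligible on the scale $1/\eta$. We conclude that for $p=p_{cn}+\eps$ and $\eps^{1/4}\ln\ln T\to\tau>0$,
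\begin{equation}
\begin{cases}(1-\phi_T)/\sqrt\eps\longrightarrow A\,{\rm slh}^2(\omega\tau),&\tau<\tau_{\rm II},\\ \phi_T\longrightarrow0,&\tau>\tau_{\rm II},\end{cases}
\qquad\tau_{\rm II}\approx1.276 .
\label{resII}
\end{equation}

The resulting phase diagram is collected in Tab.~\ref{diagram}.

\begin{table}[htb]
\begin{tabular}{l|c|c|c|c}
\hline
 & $p\le p_{cn}$ & $p_{cn}<p<p_{cb}$ & $p_{cb}\le p<1/2$ & $p\ge1/2$\\
\hline
activity & period 2 & period 2 & constant & constant\\
Hamming distance & 0 & positive & positive & 0\\
frozen core $\phi_\infty$ & 1 & 0 & 0 & 1\\
\hline
\end{tabular}

\medskip
\begin{tabular}{l|c|c}
\hline
 & $p=p_{cn}+\eps$ & $p=1/2-\eps$\\
\hline
Hamming distance & of order $\eps$ & of order $\eps$\\
$\ln\ln T$ at which the core thaws & concentrated at $\tau_{\rm II}\,\eps^{-1/4}$ & spread over $(0,\tau_{\rm I}\,\eps^{-1/2})$\\
scaling function & ${\rm slh}^2$, Eq.~(\ref{resII}) & ${\rm sl}^2$, Eq.~(\ref{resI})\\
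\hline
\end{tabular}
\caption{Phases and critical behavior of the quenched model. The first two rows of the upper table are the classification of \cite{gd}.}
\label{diagram}
\end{table}

In summary, both order--chaos transitions of the $K=2$ threshold network are continuous in the Hamming distance and discontinuous in the frozen core. Throughout the two intermediate phases, the proportion of nodes that stay frozen for $T$ observations lies between two negative powers of $T$. The transitions belong to different universality classes. Near $p=1/2$ the core thaws gradually on the scale $\ln\ln T\sim\eps^{-1/2}$. Near $p_{cn}$ almost all of it thaws at once on the scale $\ln\ln T\sim\eps^{-1/4}$.

These statements concern the limit (\ref{phi}), in which $N\to\infty$ is taken first. They do not determine the attractor lengths of finite networks or the number of nodes frozen on those attractors. They do show that a frozen core seen during a finite observation need not be permanent: near either transition, a network with no frozen core looks almost completely frozen for a doubly exponential time.

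\end{document}
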